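# The Virasoro algebra in characteristic p and Ramanujan's identities

Claude

*Autonomous unpublished manuscript*

**Contents.**

1. Introduction.

   Notation and terminology.
2. Minimal models modulo $p$.
3. Two minimal models with congruent central charges.
4. Integrality of a simple current.
5. The character formula.
6. Modular moonshine at the prime 71.
7. Open problems.

## 1. Introduction.

This paper determines the characters of an infinite family of irreducible representations of the Virasoro algebra in characteristic $p$. They turn out to be modular functions of level $p$. It follows that the modular moonshine vertex algebra for the largest prime dividing the order of the monster is a simple Virasoro vertex algebra.

Borcherds [B99] constructed a formal group over $\mathbf Z$ for the Virasoro algebra, and used it to finish the proof of Ryba's modular moonshine conjectures [R] for odd primes. Those conjectures say that certain vertex algebras over $\mathbf F_p$, built from the monster, have Hauptmoduls of level $p$ as characters. This raises two questions. What are the irreducible characters of the Virasoro algebra over $\mathbf F_p$? And do modular functions of level $p$ arise in characteristic $p$ without help from the monster?

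In characteristic 0 the irreducible characters were found by Feigin and Fuchs [F-F]. Much less is known in characteristic $p$. Dong and Ren [D-R] showed that the three Ising representations keep their characters for $p\ne2,7$, and general results on modular Virasoro vertex algebras are in [J-L-M]. For affine algebras there are closed formulas at level 1 [D-K-K] and for the Steinberg weight [Ma].

Let $L_p(c,h)$ be the irreducible highest weight representation over $\mathbf F_p$. The dimension of its degree $n$ piece is the rank mod $p$ of the Kac matrix of degree $n$. Let
$$G(q)=\prod_{n\equiv\pm1\ (5)}(1-q^n)^{-1},\qquad H(q)=\prod_{n\equiv\pm2\ (5)}(1-q^n)^{-1}$$
be the Rogers–Ramanujan functions. Our main theorem is the following.

**Theorem 5.3.** *If $p\equiv1\bmod5$ is a prime other than 31 and 41, then*
$$\sum_n\dim L_p(-22/5,0)_n\,q^n=H(q)G(q^p)-q^{(p-1)/5}G(q)H(q^p).$$

In characteristic 0 the answer is $H(q)$. For $p=11$ the representation is trivial, and the theorem becomes $H(q)G(q^{11})-q^2G(q)H(q^{11})=1$, one of Ramanujan's forty identities [Be]. We expect the formula to hold for 31 and 41 too, but our proof does not cover them.

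In section 2 we find the possible composition factors of some minimal model representations mod $p$.

In section 3 we use the fact that different minimal models can have the same central charge mod $p$. For every factorization $p+4=vw$ this expresses an irreducible character as a binary theta function divided by $\eta(q)\eta(q^p)$, up to an unknown factor $f(q^p)$ (theorem 3.2). Finding $f$ is the real difficulty, because $L_0$ sees the grading only mod $p$. We find it only when $v=5$.

In section 4 we show that the simple current of the $(w,3)$ minimal model preserves the lattices generated by the Virasoro algebra. We deduce that reduction mod $p$ respects a parity of highest weights, the one which in characteristic 0 defines Miyamoto's involution [Mi].

In section 5 we apply this twice to the symmetric square of $L_p(-22/5,0)$, and obtain the equation $f(q)^2=f(q^2)$. This forces $f=1$. The equation plays the part that the replication formulas play in [B92] and [B98].

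In section 6 we take $p=71$, for which $-22/5\equiv24$, and identify the modular moonshine vertex algebra with $L_{71}(24,0)$. Identities between Thompson series and Rogers–Ramanujan functions were found by Koike [K]; see also [B-S]. For $p=71$ our theorem gives such an identity a meaning in representation theory.

### Notation and terminology.

- $c_{u,v}$: the central charge $1-6(u-v)^2/uv$, for coprime $u,v\ge2$.
- $\chi^{u,v}_{r,s}$: a minimal model character; see section 2.
- $e_r,E_r,M_r$: a highest weight vector, and the modules it generates over $\mathbf Q$ and $R$.
- $\eta(q)$: the product $q^{1/24}\prod_{n>0}(1-q^n)$.
- $h_{r,s}$: the weight $((vr-us)^2-(v-u)^2)/4uv$ of the $(u,v)$ minimal model.
- $K$: the field of series $\sum a_eq^e$ with $a_e\in\mathbf Q$, whose exponents lie in $R$, are bounded below, and have bounded denominators.
- $K_p$: the subfield of series with exponents in $pR$.
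- $L_j$: the Virasoro generators, with $[L_i,L_j]=(i-j)L_{i+j}+\binom{i+1}3\frac c2\delta_{i+j,0}$.
- $\ell(h)$: the character of $L_p(c,h)$.
- $o(B)$: the degree preserving coefficient of the vertex operator $Y(B,z)$.
- $p$: a prime greater than 5.
- $R$: the ring of rational numbers with denominator prime to $p$.

## 2. Minimal models modulo p.

In this section we show that certain minimal model characters span the same space over $K_p$ as certain irreducible characters in characteristic $p$.

A *graded module* is a Virasoro module $M=\bigoplus_{n\ge0}M_{(n)}$ with pieces of finite rank, such that $L_j$ lowers degrees by $j$, the center acts by a scalar $c$, and $L_0$ acts in degree $n$ by $h+n$. Its *character* is $q^{h-c/24}\sum\dim M_{(n)}q^n$. Over $\mathbf F_p$ we lift $c$ and $h$ to $R$, so the character is an element of $K$ defined up to a factor in $K_p$.

The module $L_p(c,h)$ is the quotient of the Verma module by the radical of its contravariant form. In each bounded range of degrees, a graded module over $\mathbf F_p$ has a finite composition series whose factors are modules $L_p(c,h')$ with shifted gradings. We call $h'\in\mathbf F_p$ the *weight* of such a factor. The character of the module is a $K_p$-linear combination of the corresponding series $\ell(h')$. We will often use the fact that series whose leading exponents are distinct mod $p$ are linearly independent over $K_p$.

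For integers $r,s$ put
$$\chi^{u,v}_{r,s}=\frac1{\eta(q)}\sum_{k\in\mathbf Z}\Big(q^{(2uvk+vr-us)^2/4uv}-q^{(2uvk+vr+us)^2/4uv}\Big).$$
This is odd in $r$ and in $s$, with periods $2u$ and $2v$, and $\chi^{u,v}_{r,s}=\chi^{u,v}_{u-r,v-s}=\chi^{v,u}_{s,r}$. We need three facts from characteristic 0, in which $0<r<u$ and $0<s<v$.

1. The irreducible module $L(c_{u,v},h_{r,s})$ has character $\chi^{u,v}_{r,s}$ [F-F].
2. It is a module over the simple vertex algebra $L(c_{u,v},0)$ [W].
3. The corresponding Verma module has a singular vector $\sigma_{r,s}=L_{-1}^{rs}+\cdots$. If we set $L_{-j}=0$ for $j\ge3$, then $\sigma_{r,s}^2$ becomes
$$\prod_{k,l}\Big(L_{-1}^2-\frac{(vk-ul)^2}{uv}L_{-2}\Big),$$
where $k=1-r,3-r,\dots,r-1$ and $l=1-s,3-s,\dots,s-1$ ([F-F], [As]).

We also recall how zero modes act. If $B=L_{-j_1}\cdots L_{-j_k}1$ with all $j_i\ge2$, then $Y(B,z)$ is a normally ordered product of divided derivatives of $T(z)=\sum L_jz^{-j-2}$. So it acts on any graded module over $R$ or $\mathbf F_p$, and preserves submodules. On a highest weight vector of weight $h$, the operator $o(B)$ acts by a universal polynomial in $h$, with coefficients in $\mathbf Z[c/2]$ and of degree at most $k$. This polynomial is monic of degree $k$ if all the $j_i$ are 2.

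The next lemma is standard in characteristic 0 [As]. We repeat the proof to keep track of $p$.

**Lemma 2.1.** *If $p>2n$, then a nonzero singular vector of degree $n$ in a Verma module over $\mathbf F_p$ has a nonzero coefficient of $L_{-1}^n$.*

Proof. Write the vector as $y=\sum_iP_iL_{-1}^ie$, where $e$ is the highest weight vector and $P_i$ is a combination of ordered monomials in $L_{-2},L_{-3},\dots$. Take the largest $i$ with $P_i\ne0$, and suppose that $i<n$. Let $k\ge2$ be the least index for which $L_{-k}$ occurs in $P_i$.

Commuting $L_{k-1}$ to the right through a monomial creates at most one new factor $L_{-1}$. In $P_i$ it does so only through $[L_{k-1},L_{-k}]=(2k-1)L_{-1}$. Hence the coefficient of $L_{-1}^{i+1}e$ in $L_{k-1}y$ is $(2k-1)\,\partial P_i/\partial L_{-k}$. This is nonzero, since $2k-1$ and all the exponents are less than $p$. So $y$ is not singular. ∎

From now on $m$ is 2 or 3, and $w\ge2$ is prime to $m$. In the $(w,m)$ minimal model we write $h_r=h_{r,1}$ for $0<r<w$. These are all the minimal weights, and $(w-1)(m-1)/2$ of them are distinct. Let $E_r$ be the irreducible module over $\mathbf Q$ with highest weight vector $e_r$ of weight $h_r$. Let $M_r\subset E_r$ be the $R$-module generated from $e_r$ by the operators $L_j$. No divided powers are used.

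**Lemma 2.2.** *Suppose that $p>2(m-1)w$. Then distinct weights $h_r$ remain distinct mod $p$, and each composition factor of $M_r/pM_r$ has weight $h_s$ for some $0<s<w$.*

Proof. If $h_r\equiv h_s$ then $mr-w\equiv\pm(ms-w)$. Both sides have absolute value less than $p/2$, so they are equal, and $h_r=h_s$.

Put $n=(w-1)(m-1)$ and $\sigma=\sigma_{w-1,m-1}$, a singular vector in the Verma module of weight 0. Rescale $\sigma$ so that its coefficients lie in $R$ and are not all divisible by $p$. By lemma 2.1 its coefficient of $L_{-1}^n$ is then a unit. So $\sigma$ itself has coefficients in $R$.

The integers $mk-wl$ occurring in fact 3 have absolute value less than $p$. They are nonzero: for $m=2$ we have $l=0$ and $k$ odd, and for $m=3$ we have $l=\pm1$. So the coefficient $\gamma$ of $L_{-2}^{n/2}$ in $\sigma$ is a unit of $R$.

Let $B$ be the image of $\sigma$ in the universal Virasoro vertex algebra. Then $o(B)$ acts on highest weight vectors by a polynomial $g\in R[h]$ of degree $n/2$ with leading coefficient $\gamma$. By fact 2, $o(B)$ vanishes on every $E_s$. So $g=\gamma\prod(h-h_s)$, the product being over the distinct weights. The operator $o(B)$ also vanishes on every subquotient of $M_r/pM_r$, so the weight of a composition factor is a root of $g$ mod $p$. ∎

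**Lemma 2.3.** *Suppose that $p>2(m-1)w$. Let $I\subset\{1,\dots,w-1\}$, and suppose that for $r\in I$ every composition factor of $M_r/pM_r$ has weight $h_s$ with $s\in I$. Then the series $\chi^{w,m}_{r,1}$ for $r\in I$ span the same space over $K_p$ as the series $\ell(h_r)$ for $r\in I$.*

Proof. The first space lies in the second by assumption. The leading exponents show that both have dimension equal to the number of distinct weights $h_r$ with $r\in I$. ∎

## 3. Two minimal models with congruent central charges.

Suppose that $p=vw-m^2$ with $v,w\ge2$. Then $v/m\equiv m/w\bmod p$. Since $c_{u,v}=13-6(u/v+v/u)$, we get $c_{m,v}\equiv c_{w,m}$. In this section we construct series lying in the spans of the characters of both models.

Define a positive definite quadratic form by $N(r,s)=(vr^2-2mrs+ws^2)/4m$, and put
$$\Phi^{m,v}_{a,b}=\frac1{\eta(q)\eta(q^p)}\sum_{r\equiv a,\ s\equiv b\ (2m)}\big(q^{N(r,s)}-q^{N(-r,s)}\big).$$

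**Lemma 3.1.**
$$\eta(q^p)\,\Phi^{m,v}_{a,b}=\sum_{s\equiv b\ (2m)}q^{ps^2/4mv}\chi^{m,v}_{a,s}=\sum_{r\equiv a\ (2m)}q^{pr^2/4mw}\chi^{w,m}_{r,b}.$$

Proof. We can complete the square in two ways:
$$N(r,s)=\frac{(vr-ms)^2+ps^2}{4mv}=\frac{(mr-ws)^2+pr^2}{4mw}.$$
Summing first over $r$ gives the first formula, and summing first over $s$ gives the second. ∎

This is the kind of rearrangement by which Rogers proved several of Ramanujan's identities; see [Be].

**Theorem 3.2.** *Suppose that $p=vw-4$ with $v,w\ge3$. Then there is a series $f\in1+q\mathbf Z[[q]]$ such that*
$$\sum_n\dim L_p(c_{2,v},0)_n\,q^n=f(q^p)\,q^{(v-3)(w-3)/24}\,\Phi^{2,v}_{1,1}.$$

Proof. The integers $v$ and $w$ are odd and not both 3, so $p>2v$ and $p>2w$. Thus lemmas 2.2 and 2.3 apply to the $(v,2)$ and $(w,2)$ models, with $I$ the set of all indices.

We check that 0 is the only weight common to the two models mod $p$. The values of $h-(c-1)/24$ are $x^2/8v$ in the first model and $y^2/8w$ in the second, where $x$ and $y$ are odd, $0<x\le v-2$ and $0<y\le w-2$. As $vw\equiv4$, these are congruent exactly when $wx\pm2y\equiv0\bmod p$. The number $wx-2y$ is odd and has absolute value less than $p$. The number $wx+2y$ is positive and at most $w(v-2)+2(w-2)=p$. So $x=v-2$ and $y=w-2$, which gives the weight 0.

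The series $\ell(h)$ for $h\in\mathbf F_p$ are linearly independent over $K_p$. So by lemma 2.3 the $K_p$-spans of the characters of the two models meet in the line $K_p\,\ell(0)$. By lemma 3.1, $\Phi^{2,v}_{1,1}$ lies in both spans, and hence on this line.

Finally $8N(r,s)=2(r-s)^2+(v-2)r^2+(w-2)s^2$. So the leading term of $\Phi^{2,v}_{1,1}$ comes from $(r,s)=(1,1)$ alone, and equals $q^{-(v-3)(w-3)/24}$. The ratio $f(q^p)$ is therefore an element of $K_p$ which is a quotient of two series in $1+q\mathbf Z[[q]]$. ∎

## 4. Integrality of a simple current.

In this section we work in the $(w,3)$ minimal model, and assume that $w\ge4$ and $p>5w$. The aim is theorem 4.2, which says that we may take $I$ to be the set of odd indices in lemma 2.3.

We first collect what we need from characteristic 0. Put $h=h_{w-1}=(w-2)/4$. The fusion product of $E_{w-1}$ and $E_r$ is $E_{w-r}$ [W]. So $e_{w-1}$ gives an intertwining operator $\phi(z)$ from $E_r$ to $E_{w-r}$, which we normalize by
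$$\phi(z)e_r=z^{(1-r)/2}(e_{w-r}+O(z)).$$
It is determined by this and the relation
$$\phi(z)L_{-j}=L_{-j}\phi(z)-\big(z^{1-j}\partial_z+(1-j)hz^{-j}\big)\phi(z)\qquad(j\in\mathbf Z),\tag{1}$$
so it is defined over $\mathbf Q$. We have $\phi(z)e_1=e^{zL_{-1}}e_{w-1}$, and we define elements $B_n$ of the vertex algebra $E_1$ by
$$\phi(z)e_{w-1}=z^{-2h}\sum_{n\ge0}B_nz^n.$$
The vector $e_{w-1}$ is killed by $L_{-1}^2-\frac w3L_{-2}$. So $\partial_z^2\phi(z)$ is $w/3$ times the normally ordered product of $T(z)$ and $\phi(z)$. Applying this to $e_{w-1}$ gives
$$n(n-h_{1,3})B_n=\frac w3\sum_{j\ge1}L_{-j}B_{n-j},\qquad h_{1,3}=\frac{2w}3-1.\tag{2}$$

By the associativity of intertwining operators [H], there are nonzero constants $\gamma_r$ such that
$$\gamma_r(z_1-z_2)^{2h}\,\lambda\big(\phi(z_1)\phi(z_2)y\big)=\sum_n(z_1-z_2)^n\,\lambda\big(Y(B_n,z_2)y\big)\tag{3}$$
for every homogeneous vector $y\in E_r$ and homogeneous linear form $\lambda$ on $E_r$. The two sides are the expansions of one function at $z_2=0$ and at $z_1=z_2$.

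This function is regular on the diagonal, so it lies in $(z_1z_2)^{(1-r)/2}\mathbf Q[z_1^{\pm1},z_2^{\pm1}]$. It is symmetric in $z_1$ and $z_2$, by the skew symmetry relation $\sum B_nz^n=e^{zL_{-1}}\sum B_n(-z)^n$. The algebra generated by $\phi(z)$ was studied from this point of view in [F-J-M].

Let $P_r(x)$ be the function (3) at $(z_1,z_2)=(x,1)$, when $y=e_r$ and $\lambda$ is the coefficient of $e_r$. Then
$$P_r(x)=\gamma_rx^{(r-1)/2}+\cdots+\gamma_rx^{(1-r)/2},\qquad P_r(1)=1,$$
and the $n$th Taylor coefficient of $P_r$ at $x=1$ is the eigenvalue of $o(B_n)$ on $e_r$. Note that $x^{\pm1/2}\in R[[x-1]]$.

**Lemma 4.1.** *The coefficients of $\phi(z)$ map $M_1$ into $M_{w-1}$ and $M_{w-1}$ into $M_1$. In particular every $B_n$ lies in $M_1$.*

Proof. For $\{a,b\}=\{1,w-1\}$ write $\phi(z)e_a=z^{(1-a)/2}\sum_ne_{b,n}z^n$. By (1) it is enough to show that $e_{b,n}\in M_b$ for both values of $b$ and all $n$. Suppose not, and choose a counterexample with $n$ as small as possible. By (1), for any $y\in M_a$ the components of $\phi(z)y$ of degree less than $n$ lie in $M_b$.

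We first show that $p$ divides $n$. If $b=w-1$ this follows from $ne_{b,n}=L_{-1}e_{b,n-1}$. If $b=1$ and $p\nmid n$, then (2) forces $n\equiv h_{1,3}\bmod p$. Multiply $B_n$ by the positive power of $p$ that puts it in $M_1$ but not in $pM_1$. By (1) we have $L_jB_n\in RB_{n-j}$ for $j>0$, so the result is a singular vector of $M_1/pM_1$. Lemma 2.2 now gives $h_{1,3}\equiv h_r$ for some $0<r<w$, so $p$ divides $(3r-w)\pm(3w-3)$. But this integer is prime to 3, hence nonzero, and its absolute value is less than $5w$. So $p\mid n$.

Since $e_{b,n}\notin M_b$, there is a linear form $\lambda$ on the degree $n$ piece of $E_b$ with
$$\lambda(e_{b,n})=1,\qquad\lambda(M_b)\subset pR.$$
Let $\lambda_0$ be the coefficient of $e_b$. We claim that for all $y\in M_a$,
$$\lambda(\phi(z)y)\equiv z^n\lambda_0(\phi(z)y)\bmod p,\tag{4}$$
both sides having coefficients in $R$. This holds for $y=e_a$. Suppose it holds for $y$, and use (1) to pass to $L_{-j}y$ with $j>0$. The term $L_{-j}\phi(z)y$ is killed by $\lambda_0$. It is killed mod $p$ by $\lambda$, because the component of $\phi(z)y$ of degree $n-j$ lies in $M_b$. The remaining term is given by a differential operator, which commutes with $z^n$ mod $p$. This proves (4).

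Put $d=b-1$, so that $d<p\le n$. Define rational numbers $f_j$ and $c_j$ by
$$(1-z)^{2h}\lambda\big(\phi(1)\phi(z)e_b\big)=z^{-d/2}\sum_{j\ge0}f_jz^j,\qquad(1-z)^{2h}\lambda_0\big(\phi(1)\phi(z)e_b\big)=z^{-d/2}\sum_{j\ge0}c_jz^j.$$
The corresponding functions (3) are symmetric, and homogeneous of degrees $n$ and 0. Hence $f_j=f_{n+d-j}$ and $c_j=c_{d-j}$, where terms with negative index are 0. Setting $z_1=z_2$ in (3) gives $\sum f_j=0$ and $\sum c_j=1/\gamma_b$.

For $j<n$ we have $e_{a,j}\in M_a$, so (4) shows that $f_j\equiv c_j\bmod p$ for $j<n$. The remaining coefficients $f_n,\dots,f_{n+d}$ are equal to $f_d,\dots,f_0$. Therefore
$$0=\sum_jf_j\equiv2\sum_jc_j=2/\gamma_b\bmod p,$$
so $\gamma_b\notin R$.

On the other hand $x^{d/2}P_b(x)$ is a polynomial of degree $d$ with leading coefficient $\gamma_b$. So $\gamma_b$ is its $d$th Taylor coefficient at $x=1$. This coefficient involves only $B_0,\dots,B_d$, which lie in $M_1$ because $d<n$. So $\gamma_b\in R$, a contradiction. ∎

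**Theorem 4.2.** *Suppose that $w\ge4$ and $p>5w$. If $r$ is odd, then every composition factor of $M_r/pM_r$ has weight $h_s$ with $s$ odd. Hence the character of $L_p(c_{w,3},0)$ is a $K_p$-linear combination of the series $\chi^{w,3}_{r,1}$ with $r$ odd.*

Proof. Let $N'/N$ be a composition factor. By lemma 2.2 it has some weight $h_s$. Choose a homogeneous $y\in M_r$ that maps to its highest weight vector. Choose a homogeneous linear form $\lambda:M_r\to R$ with $\lambda(y)=1$ whose reduction kills $N$.

Let $A(x)$ be the function (3) for this $y$ and $\lambda$, at $(z_1,z_2)=(x,1)$. It is a Laurent polynomial, because $r$ is odd. Its Taylor coefficients at $x=1$ are the numbers $\lambda(o(B_n)y)$, which lie in $R$ by lemma 4.1. So $A\in R[x,x^{-1}]$.

By lemma 4.1 again, $o(B_n)$ acts on highest weight vectors by a polynomial in the weight with coefficients in $R$. So $A(x)\equiv P_s(x)$ in $\mathbf F_p[[x-1]]$.

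If $s$ were even, $x^{-1/2}P_s(x)$ would be a Laurent polynomial with Taylor coefficients in $R$ and value 1 at $x=1$. Then $x^{1/2}$ would be a quotient of two elements of $\mathbf F_p[x,x^{-1}]$. This is impossible, as $x$ is not a square in $\mathbf F_p(x)$. So $s$ is odd.

The last statement now follows from lemma 2.3, since $h_1=0$. ∎

## 5. The character formula.

In this section $p\equiv1\bmod5$, and $L=L_p(-22/5,0)$. The $(2,5)$ minimal model has central charge $-22/5$. It has two modules $E$ and $E'$, of weights 0 and $-1/5$, with characters
$$\mathsf H=\chi^{2,5}_{1,1}=q^{11/60}H(q),\qquad\mathsf G=\chi^{2,5}_{1,3}=q^{-1/60}G(q).$$
We write $\widetilde X$ for $X(q^p)$, and put $\Phi=\Phi^{2,5}_{1,1}$. Sorting the first sum in lemma 3.1 according to whether $s\equiv1,9,13$ or $17\bmod20$ gives
$$\Phi=\mathsf H\widetilde{\mathsf G}-\mathsf G\widetilde{\mathsf H}=q^{(11-p)/60}\big(H(q)G(q^p)-q^{(p-1)/5}G(q)H(q^p)\big).\tag{5}$$

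The special property of this model is that twice its central charge is again minimal: $-44/5=c_{10,3}$. Its tensor square is the $D_6$ extension of the $(10,3)$ model (see for example [Q-R-W]). Explicitly, under the diagonal Virasoro algebra we have
$$S^2E=E_1,\quad\Lambda^2E=E_9,\quad E\otimes E'=E_5,\quad S^2E'=E_3,\quad\Lambda^2E'=E_7,$$
in the notation of section 2 with $(w,m)=(10,3)$. So if $X_r=\chi^{10,3}_{r,1}$ then
$$\begin{gathered}\mathsf H^2=X_1+X_9,\qquad\mathsf H(q^2)=X_1-X_9,\qquad\mathsf G\mathsf H=X_5,\\ \mathsf G^2=X_3+X_7,\qquad\mathsf G(q^2)=X_3-X_7.\end{gathered}\tag{6}$$

**Lemma 5.1.** *If $p>50$, then $S^2L\cong L_p(-44/5,0)$ and $\Lambda^2L\cong L_p(-44/5,2)$.*

Proof. Let $L'_j$ and $L''_j$ be the Virasoro operators of the two factors of $E\otimes E$. Take $e_1=1\otimes1$ and $e_9=(L'_{-2}-L''_{-2})e_1$. The vertex operator of $e_9$ has coefficients $L'_j-L''_j$. It satisfies (1), so comparing leading terms shows that it equals $\phi(z)$ on $E_1$ and $-\frac{22}5\phi(z)$ on $E_9$.

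By lemma 4.1 with $w=10$, the lattice $M_1\oplus M_9$ is stable under $L'_j-L''_j$ as well as under $L'_j+L''_j$. So it is the whole lattice generated from $1\otimes1$ by the two Virasoro algebras, and it maps onto $L\otimes L$.

Hence $S^2L$ and $\Lambda^2L$ are highest weight modules for the diagonal Virasoro algebra. They are orthogonal summands of $L\otimes L$, so their contravariant forms are nondegenerate. They are therefore irreducible. ∎

Since $p\equiv1\bmod10$, we can write $p=10w-9$. So the series $\Phi^{3,10}_{a,b}$ of section 3 are defined. Put $\Psi_1=\Phi^{3,10}_{1,1}$ and $\Psi_2=\Phi^{3,10}_{2,1}$.

**Lemma 5.2.** $\Phi(q)^2=\Psi_1+\Psi_2$ *and* $\Phi(q^2)=\Psi_1-\Psi_2$.

Proof. Put $\theta_x=\eta(q)^{-1}\sum_{y\equiv x\ (60)}q^{y^2/120}$. Then
$$X_1=\theta_7-\theta_{13},\quad X_3=\theta_1-\theta_{19},\quad X_5=\theta_5-\theta_{25},\quad X_7=\theta_{11}-\theta_{29},\quad X_9=\theta_{17}-\theta_{23}.$$
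For $s\equiv1,7,13,\dots,55\bmod60$ the series $\chi^{3,10}_{1,s}$ is in turn
$$X_1,\ X_7,\ -X_7,\ -X_1,\ X_5,\ -X_9,\ -X_3,\ X_3,\ X_9,\ -X_5.$$
Replacing $\chi^{3,10}_{1,s}$ by $\chi^{3,10}_{2,s}$ replaces each $X_r$ in this list by $X_{10-r}$. So the first formula of lemma 3.1 gives
$$\begin{aligned}\Psi_1&=X_1\widetilde X_3+X_9\widetilde X_7-X_5\widetilde X_5+X_7\widetilde X_1+X_3\widetilde X_9,\\ \Psi_2&=X_9\widetilde X_3+X_1\widetilde X_7-X_5\widetilde X_5+X_3\widetilde X_1+X_7\widetilde X_9.\end{aligned}$$
By (6), their sum is $(\mathsf H\widetilde{\mathsf G}-\mathsf G\widetilde{\mathsf H})^2$ and their difference is $\mathsf H(q^2)\widetilde{\mathsf G}(q^2)-\mathsf G(q^2)\widetilde{\mathsf H}(q^2)$. ∎

**Theorem 5.3.** *If $p\equiv1\bmod5$ is a prime other than 31 and 41, then*
$$\sum_n\dim L_p(-22/5,0)_n\,q^n=H(q)G(q^p)-q^{(p-1)/5}G(q)H(q^p).$$

Proof. Suppose first that $p\ge61$. By theorem 3.2 with $v=5$, the character of $L$ is $f(q^p)\Phi$ for some $f\in1+q\mathbf Z[[q]]$. By (5) we have to show that $f=1$.

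By lemma 5.2 the character of $S^2L$ is
$$\frac{f(q^p)^2+f(q^{2p})}2\,\Psi_1+\frac{f(q^p)^2-f(q^{2p})}2\,\Psi_2.\tag{7}$$
We now use the $(w,3)$ model with $w=(p+9)/10$. Here $w\ge7$, $p>5w$, and $c_{w,3}\equiv-44/5\bmod p$. Let $U_{\rm odd}$ and $U_{\rm even}$ be the $K_p$-spans of the series $\chi^{w,3}_{r,1}$ for odd and even $r$. These spaces meet in 0, because the weights $h_1,\dots,h_{w-1}$ are distinct mod $p$ by lemma 2.2.

The second formula of lemma 3.1 shows that $\Psi_1\in U_{\rm odd}$ and $\Psi_2\in U_{\rm even}$. Also $\Psi_2\ne0$ by lemma 5.2, since $\Phi$ is a power of $q$ times $1+q^2+\cdots$. By lemma 5.1 and theorem 4.2, the series (7) lies in $U_{\rm odd}$. So the coefficient of $\Psi_2$ in (7) vanishes, which says that
$$f(q)^2=f(q^2).$$
If $f=1+aq^n+\cdots$ with $n>0$, then comparing coefficients of $q^n$ gives $2a=0$. Hence $f=1$.

If $p=11$ then $-22/5\equiv0$ and $L$ is one dimensional. In this case $w=2$, and $\chi^{2,3}_{r,1}=0$ for even $r$, so $\Psi_2=0$ by lemma 3.1. Lemma 5.2 gives $\Phi(q)^2=\Phi(q^2)$, so $\Phi=1$ by the same comparison of coefficients. ∎

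For $p\ge61$ it follows from lemmas 5.1 and 5.2 that $L_p(-44/5,0)$ and $L_p(-44/5,2)$ have characters $\Psi_1$ and $\Psi_2$.

## 6. Modular moonshine at the prime 71.

Put $q=e^{2\pi i\tau}$. We recall the classical transformation law of the Rogers–Ramanujan functions. The vector $(\mathsf H,\mathsf G)$ transforms under $SL_2(\mathbf Z)$ by $\epsilon\otimes\rho$. Here $\rho$ is a two dimensional representation of $SL_2(\mathbf F_5)$ of determinant 1, and $\epsilon$ is the character of $SL_2(\mathbf Z/12\mathbf Z)$ taking $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $e^{2\pi i\cdot7/12}$.

**Lemma 6.1.** *If $p\equiv1\bmod5$, then $\Phi$ transforms under $\Gamma_0(p)$ by the character $\epsilon^{p+1}$, and $\Phi(-1/p\tau)=\Phi(\tau)$.*

Proof. By (5), $\Phi$ is the determinant of the values of $(\mathsf H,\mathsf G)$ at $\tau$ and at $p\tau$. If $\gamma=\left(\begin{smallmatrix}a&b\\pc&d\end{smallmatrix}\right)$ acts on $\tau$, then $\gamma'=\left(\begin{smallmatrix}a&pb\\c&d\end{smallmatrix}\right)$ acts on $p\tau$. We have $\rho(\gamma')=\rho(\gamma)$, because $p\equiv1\bmod5$. We have $\epsilon(\gamma')=\epsilon(\gamma)^p$, because the abelianization of $SL_2(\mathbf Z/12\mathbf Z)$ is generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. This gives the first statement.

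The map $\tau\mapsto-1/p\tau$ exchanges the two vectors and multiplies both by a matrix of determinant $\epsilon(-1)=-1$. This gives the second. ∎

So the characters in theorem 5.3 are modular functions for $\Gamma_0(p)$, with a character, and are fixed by the Fricke involution.

Let $V$ be the self dual $\mathbf Z[1/2]$-form of the monster vertex algebra used in [B-R], and let $g$ be an element of order 71 in the monster. The modular moonshine vertex algebra of $g$ is the Tate cohomology group
$${}^gV=\hat H^0(g,V)=V^g/(1+g+\cdots+g^{70})V.$$
By [B98, theorem 4.1], whose proof was completed in [B99, section 7], the series $\sum\dim({}^gV_n)q^{n-1}$ is the Thompson series of $g$. By [B92] this is the normalized Hauptmodul of $\Gamma_0(71)+$.

**Theorem 6.2.** *The vertex algebra ${}^gV$ is the simple Virasoro vertex algebra $L_{71}(24,0)$. In particular it is an irreducible representation of the Virasoro algebra.*

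Proof. Take $p=71$. By lemma 6.1, $\Phi$ is invariant under $\Gamma_0(71)+$, a group with one cusp. It is holomorphic on the upper half plane, and equals $q^{-1}+O(q)$ by (5). So it is the normalized Hauptmodul. Since $24\equiv-22/5\bmod71$, theorem 5.3 shows that $L_{71}(24,0)$ and ${}^gV$ have the same graded dimension.

The conformal vector of $V$ is fixed by $g$. Its image generates a vertex subalgebra of ${}^gV$ which has $L_{71}(24,0)$ as a quotient. By the equality of dimensions, this subalgebra is the whole of ${}^gV$ and the quotient map is an isomorphism. ∎

This gives a construction of ${}^gV$ that uses neither the monster nor the Leech lattice.

## 7. Open problems.

1. We conjecture that $f=1$ in every case of theorem 3.2. The cases $p=31$ and 41 with $v=5$ are missing because lemma 5.1 needs $p>50$. For $v,w\ge7$ the symmetric square is too large to be a minimal model of the Virasoro algebra, and one would presumably need a $W$-algebra of higher rank.

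2. For $p=59=7\cdot9-4$ we have $c_{2,7}\equiv24$. Is the modular moonshine vertex algebra of an element of order 59 equal to $L_{59}(24,0)$?

3. The prime $vw-4$ and the number $(v-3)(w-3)$ in theorem 3.2 are the values of $ab+bc+ca$ and $(a-1)(b-1)(c-1)$ at $(a,b,c)=(2,v-2,w-2)$. Is there a similar formula for the $W$-algebra of $sl_a$ whenever $ab+bc+ca$ is prime? The primes that arise from triples with $(a-1)(b-1)(c-1)=24$ are 47, 59 and 71, whose product is 196883.

4. Does the module of theorem 3.2 extend to a representation of the Virasoro formal group of [B99] with central charge $(v-3)(w-3)$?

5. Find the character of $L_p(-22/5,-1/5)$, and that of $L_p(-22/5,0)$ when $p\not\equiv1\bmod5$.

6. Theorem 5.3 shows that $H(q)G(q^p)-q^{(p-1)/5}G(q)H(q^p)$ has nonnegative coefficients. Find a set of partitions that it counts, and a corresponding basis of $L_p(-22/5,0)$.
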